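\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title{Lamplighters, regular maps and solvable groups}
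\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a polycyclic group of exponential growth which receives no regular map, and so no coarse embedding, from the lamplighter group $\Z_2\wr\Z$. This answers a question from the work of Le Coz \& Gournay on separation profiles. For connected Lie groups and polycyclic groups, we decide exactly when such a map exists, by a criterion on a Lie algebra. We show that the lamplighter embeds coarsely in every metabelian group of exponential growth, and that it is minimal for regular maps among solvable groups of exponential growth. Finally, no other group can play its role: given countably many solvable groups of exponential growth, there is a further one which receives a regular map from none of them.
\end{abstract}

%____________________
\section{Introduction}
%____________________

A map between graphs of bounded degree is \emph{regular} if it is Lipschitz and its fibres have bounded size. Coarse embeddings, and in particular inclusions of finitely generated subgroups, are regular. Benjamini, Schramm \& Timár \cite{BST} introduced the separation profile $\Sep$ as an obstruction to such maps. Le Coz \& Gournay \cite{LG} showed that it detects growth in solvable groups: a finitely generated solvable group with $\Sep(n)\preccurlyeq n^{1-\eps}$ is virtually nilpotent. They recorded a question which would give this fact a single geometric cause. Throughout, $L=\Z_2\wr\Z$ is the lamplighter group.

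\begin{ques}[{\cite[Question 6.4]{LG}}]\label{qmain}
Does $L$ embed coarsely, or at least map regularly, into every finitely generated solvable group of exponential growth?
\end{ques}

The closest earlier work is that of Hume, Mackay \& Tessera \cite{HMT}. They embed $L$ quasi-isometrically in the Baumslag--Solitar groups $\mathrm{BS}(m,n)$ with $|m|\neq|n|$, and in the groups $\Sol_\gamma=\R^2\rtimes_{(1,-\gamma)}\R$ with $\gamma>0$. They also prove that a polycyclic group of exponential growth contains a quasi-isometric copy either of $L$ or of the split oscillator group, an extension of the real Heisenberg group by $\R$. Their theorem does not say whether the second model is needed. We show that it is, so the answer to Question \ref{qmain} is negative.

\begin{thm}\label{tA}
Let $\Gamma_0=\mathrm{Heis}(\Z)\rtimes\Z$, where $\Z$ acts on the generators of the integer Heisenberg group by $x\mapsto x^2y$, $y\mapsto xy$. The group $\Gamma_0$ is polycyclic and has exponential growth, and there is no regular map from $L$ to $\Gamma_0$.
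\end{thm}

See \S\ref{ssosc} for the proof. It follows that $\mathrm{BS}(1,2)$, $\Sol_1$ and the product of two $3$-regular trees do not map regularly to $\Gamma_0$ either. The usual monotone invariants cannot see this. Both $L$ and $\Gamma_0$ have exponential growth and isoperimetric profile $1/\log n$. Their separation and Poincaré profiles are all $n/\log n$ \cite{HMT}, and their asymptotic dimensions are $1$ and $4$.

Theorem \ref{tA} is an instance of a complete classification.

\begin{thm}\label{tB}
Let $G$ be a closed connected group of real upper triangular matrices, with Lie algebra $\g$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a regular map from $L$ to $G$.
\item[(ii)] There is a coarse embedding of $L$ in $G$.
\item[(iii)] There is a quasi-isometric embedding of $L$ in $G$.
\item[(iv)] There are $\gamma>0$ and non-zero $V,X,Y\in\g$ with $[V,X]=X$, $[V,Y]=-\gamma Y$ and $[X,Y]=0$.
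\end{enumerate}
\end{thm}

See \S\ref{sslie}; the new implication is (i)$\Rightarrow$(iv). Every connected Lie group is quasi-isometric to a group $G$ as above (Cornulier \cite[Lemma 6.7]{Cor}). Every polycyclic group is virtually a cocompact lattice in a connected Lie group (Raghunathan \cite[Theorem 4.28]{Rag}). So Theorem \ref{tB} settles the question for each group in these two classes.

A second set of results concerns general solvable groups. The group $\Gamma_0$ has derived length $3$, and the first statement below shows that this is the least possible. The second shows that $L$ is a minimal solvable group of exponential growth.

\begin{thm}\label{tC}
Let $H$ be a finitely generated solvable group of exponential growth. Then $L$ embeds coarsely in $H$ in each of the following cases:\\
\textbullet\; $H$ is metabelian;\\
\textbullet\; there is a regular map from $H$ to $F\wr\Z$, for some finite group $F$.
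\end{thm}

See Corollary \ref{cmeta} and Proposition \ref{pmin}. One may hope to repair Question \ref{qmain} by allowing a list of models, as \cite{HMT} does for polycyclic groups. This is impossible, even with an infinite list.

\begin{thm}\label{tD}
Let $H_1,H_2,\dots$ be finitely generated solvable groups of exponential growth. There is a $2$-generated centre-by-metabelian group of exponential growth which receives no regular map from any $H_j$.
\end{thm}

See \S\ref{ssbaire}. For instance, the list may consist of all the recursively presented solvable groups of exponential growth.

Here is the idea behind Theorems \ref{tA} and \ref{tB}. In a box of the lamplighter, every bottom vertex is joined to every top vertex by a vertical line. In the oscillator group, bottoms and tops are joined like the points and lines of an affine plane, so they form no quadrilaterals. In a general triangular group, the failure of a quadrilateral to close is measured by a polynomial. Evaluating it on many quadrilaterals of the lamplighter gives a large matrix which has bounded rank and is nearly triangular, and this is absurd.

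Several ingredients are borrowed. Quadrilaterals of vertical lines come from the work of Eskin, Fisher \& Whyte \cite{EFW} on quasi-isometries. We have no lower bound on distances, and we use counting in its place. Invariant measures on spaces of maps between amenable groups were used by Shalom \cite{Sha} and, for regular maps, by Delabie, Koivisto, Le Maître \& Tessera \cite{DKLT}. Lemma \ref{lframe} is a finite form of Lyapunov regularity for triangular matrices (see Oseledets \cite{Ose}). The groups of Theorem \ref{tD} go back to P.~Hall \cite{Hal}, and the category argument is in the spirit of Minasyan, Osin \& Witzel \cite{MOW}. For hyperbolic targets, an obstruction was given by Hume \& Sisto \cite{HS}. Amenable groups of exponential growth with no regular copy of $L$ follow from Hume \& Mackay \cite{HM}, but their examples have very small separation and are not solvable.

{\it Organisation of the paper:} \S\ref{sdef} fixes definitions and proves two general facts on regular maps. The obstruction is established in \S\ref{sobs}, over any local field. It is applied in \S\ref{sapp} to oscillator groups (\S\ref{ssosc}) and to Lie groups (\S\ref{sslie}). Theorems \ref{tC} and \ref{tD} are proved in \S\ref{ssolv}. Some questions are collected in \S\ref{sques}.

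%____________________
\section{Definitions}\label{sdef}
%____________________

\begin{defn}[Lamplighter]
Let $F$ be a finite group. An element of $F\wr\Z$ is a pair $(\sigma,r)$, where $\sigma\colon\Z\to F$ is a finitely supported {\bf configuration} of lamps and $r\in\Z$ is the {\bf position}. Right multiplication by the generator $t$ adds $1$ to the position, and right multiplication by an element of $F$ acts on the lamp at the current position. In $L$, we write $a$ for the generator of $\Z_2$.
\end{defn}

The elements $t$ and $ta$ generate $L$, and the corresponding Cayley graph is the Diestel--Leader graph $\mathrm{DL}(2,2)$.

\begin{defn}[Regular map]
Let $H$ be a group with a finite generating set $S$. Let $G$ be a second countable locally compact group, and $O$ a relatively compact open neighbourhood of $1$ in $G$. A map $f\colon H\to G$ is {\bf regular} if
\begin{enumerate}
\item[(R1)] the elements $f(h)^{-1}f(hs)$, for $h\in H$ and $s\in S$, lie in a compact set;
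\item[(R2)] $\sup_{g\in G}|f^{-1}(gO)|<\infty$.
\end{enumerate}
\end{defn}

This does not depend on $S$ or $O$. For compactly generated $G$ it is the usual notion \cite{BST,HMT}, and it is stable under composition with quasi-isometries. A regular map to a closed subgroup of $G$ is a regular map to $G$.

Let $K$ be a local field. For a matrix $g$ over $K$ we put $\|g\|=\max|g_{ij}|$, and for $T\geq1$ we put $\mathcal V(T)=\{g\in\GL_d(K):\|g\|,\|g^{-1}\|\leq T\}$.

\begin{lem}\label{lcount}
If $f\colon H\to\GL_d(K)$ is regular, then $|f^{-1}(g\mathcal V(T))|\leq AT^A$ for all $g$ and $T$. The constant $A$ depends on $f$ only through the bound in {\rm(R2)}.
\end{lem}
\begin{proof}
By the Cartan decomposition, there is a compact set $C$ such that $\mathcal V(T)\subset C^m$ for some $m$ bounded by a constant times $1+\log T$. Cover $OC$ by $M$ left translates of $O$. By induction, $OC^m$ is covered by $M^m$ left translates of $O$.
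\end{proof}

Now let $H$ be amenable and let $f_0\colon H\to G$ be regular. For $f\colon H\to G$ and $h\in H$, put $(f\cdot h)(x)=f(h)^{-1}f(hx)$. Let $\Omega$ be the closure of $\{f_0\cdot h:h\in H\}$ for pointwise convergence. It is a compact metrisable space on which $H$ acts continuously on the right. Every $f\in\Omega$ has $f(1)=1$, and satisfies (R1) and (R2) with the same compact set and the same bound as $f_0$. By amenability we may fix an ergodic invariant probability measure $\PP$ on $\Omega$.

\begin{lem}\label{ldrift}
Let $\delta\colon G\to\R^d$ be a continuous homomorphism. Then $\chi(h)=\int\delta(f(h))\,d\PP(f)$ defines a homomorphism from $H$ to the linear span of $\delta(G)$.

Assume that $H$ is generated by $s_1$ and $s_2$, and put $v=\frac12(\chi(s_1)+\chi(s_2))$. Let $f$ have law $\PP$. Independently of $f$, let $X_r=\xi_1\cdots\xi_r$, where the $\xi_i$ are independent and uniform in $\{s_1,s_2\}$. Then almost surely
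\[
\max_{0\leq r\leq n}\big|\delta(f(X_r))-rv\big|=o(n).
\]
\end{lem}
\begin{proof}
The first claim follows from $\delta(f(hh'))=\delta(f(h))+\delta((f\cdot h)(h'))$ and the invariance of $\PP$. By Kakutani's random ergodic theorem \cite{Kak}, the transformation $(f,\xi_1,\xi_2,\dots)\mapsto(f\cdot\xi_1,\xi_2,\dots)$ is ergodic. The $\delta(f(X_r))$ are the Birkhoff sums of the bounded function $\delta(f(\xi_1))$, whose mean is $v$.
\end{proof}

%____________________
\section{An obstruction from commutators}\label{sobs}
%____________________

\subsection{Statement of the theorem}

Triangular will always mean upper triangular. For a triangular matrix $g\in\GL_d(K)$, put $\delta(g)=(\log|g_{11}|,\dots,\log|g_{dd}|)$. This is a homomorphism.

Let $v\in\R^d$ and write $v_{ij}=v_i-v_j$. Let $U^+$ be the group of unitriangular matrices whose entries above the diagonal vanish unless $v_{ij}>0$. Define $U^0$ and $U^-$ in the same way, with $v_{ij}=0$ and $v_{ij}<0$. A {\bf chain monomial} from $i$ to $j$ is a product of matrix entries with indices $(i_0,i_1),\dots,(i_{e-1},i_e)$, where $i=i_0<\dots<i_e=j$.

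\begin{lem}\label{lgauss}
Over any commutative ring, a unitriangular matrix $q$ is uniquely a product $wzu$ with $w\in U^-$, $z\in U^0$ and $u\in U^+$. For $i<j$, the $(i,j)$ entry of each factor is a universal integer combination of chain monomials from $i$ to $j$ in the entries of $q$.
\end{lem}
\begin{proof}
Exactly one of the three factors may have a non-zero $(i,j)$ entry. The $(i,j)$ entry of $wzu$ is this entry plus chain monomials with at least two steps. Solve by induction on $j-i$.
\end{proof}

We call $w,z,u$ the {\bf factors} of $q$. Applying the lemma to $q^{-1}$ gives a decomposition of $q$ in the opposite order.

\begin{defn}
Let $N$ be a group of unitriangular matrices. The vector $v$ is {\bf twisting} for $N$ if
\begin{enumerate}
\item[(T1)] $N$ contains the factors of each of its elements;
\item[(T2)] there is $c>0$ such that $\|uw-wu\|\geq c\,\|u-1\|\,\|w-1\|$ whenever $u\in N\cap U^+$ and $w\in N\cap U^-$ satisfy $\|u-1\|,\|w-1\|\leq c$.
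\end{enumerate}
\end{defn}

\begin{thm}\label{tobs}
Let $K$ be a local field. Let $N$ be a group of unitriangular matrices in $\GL_d(K)$, and $D$ a group of diagonal matrices normalising $N$. Let $G$ be a closed subgroup of $\GL_d(K)$ contained in $ND$. If every vector in the linear span of $\delta(G)$ is twisting for $N$, then there is no regular map from $L$ to $G$.
\end{thm}

The proof occupies the rest of this section. Assume that there is a regular map $L\to G$. Let $\Omega$, $\PP$ and $v$ be as in Lemma \ref{ldrift}, for the generators $t$ and $ta$. By hypothesis $v$ is twisting. Choose $0<\lambda\leq\Lambda$ such that every non-zero $|v_{ij}|$ lies in $[\lambda,\Lambda]$.

For $u\in U^+$ and $w\in U^-$, let $\hat w,\hat z,\hat u$ be the factors of $uw$, and put
\[
\Phi(u,w)=(\hat w-w)+(\hat z-1)+(\hat u-u).
\]
The three summands occupy disjoint sets of entries. By Lemma \ref{lgauss}, $\Phi_{ij}$ is an integer combination of chain monomials from $i$ to $j$ in the entries of $u$ and $w$. It vanishes identically when $u=1$ and when $w=1$. Hence \emph{each of its monomials contains an entry of $u$ and an entry of $w$}.

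Let $\rho\geq1$ bound the number of monomials in every $\Phi_{ij}$. We fix
\begin{equation}\label{eparam}
R=d^2(\rho+1),\qquad \tau=\frac1{R+2},\qquad 0<\eta<\frac{\lambda\tau}{4\Lambda(\rho+1)},
\end{equation}
and for $1\leq l\leq R$ we put $\alpha_l=l\tau$ and $\beta_l=l\tau+\eta$.

\subsection{A grid of vertical lines}

For $x,y\in\{0,1\}^n$ and $0\leq r\leq n$, let $\ell_{x,y}(r)\in L$ have position $r$, lamps $1,\dots,n$ in the states
\[
x_1,\dots,x_r,\ y_{r+1},\dots,y_n,
\]
and all other lamps off. We call $\ell_{x,y}$ a {\bf line}. Its $r$-th step is $t$ if $x_r=y_r$, and $ta$ otherwise.

\begin{lem}\label{lgrid}
There are $c_0>0$ and, for each large $n$, a map $f\colon L\to G$ and lines $\ell^{l,m}$, $0\leq l,m\leq R$, with the following properties. The map $f$ satisfies {\rm(R1)} with a compact set independent of $n$, and:
\begin{enumerate}
\item[(a)] if $m\geq1$, then $\ell^{l,m}(r)=\ell^{l,0}(r)$ for $r\leq\lfloor\beta_mn\rfloor$; if $l\geq1$, then $\ell^{l,m}(r)=\ell^{0,m}(r)$ for $r\geq\lfloor\alpha_ln\rfloor$;
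\item[(b)] $f(\ell^{0,0}(0))=1$, and $\delta(f(\ell^{l,m}(r)))=rv+o(n)$ uniformly in $r$;
\item[(c)] for $l,m\geq1$,
\begin{align*}
f(\ell^{0,0}(r))^{-1}f(\ell^{0,m}(r))&\notin\mathcal V(e^{c_0n})&&\text{at }r=\lfloor(\beta_m+\eta)n\rfloor,\\
f(\ell^{0,0}(r))^{-1}f(\ell^{l,0}(r))&\notin\mathcal V(e^{c_0n})&&\text{at }r=\lfloor(\alpha_l-\eta)n\rfloor.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Take $f$ with law $\PP$ and $x^0,y^0$ uniform in $\{0,1\}^n$, all independent. Let $x^m$ be obtained from $x^0$ by resampling the coordinates of index greater than $\lfloor\beta_mn\rfloor$. Let $y^l$ be obtained from $y^0$ by resampling those of index at most $\lfloor\alpha_ln\rfloor$. Put $\ell^{l,m}=\ell_{x^m,y^l}$. Then (a) holds.

Each pair $(x^m,y^l)$ is uniform, so the steps of $\ell^{l,m}$ are uniform in $\{t,ta\}$, independent of each other and of its starting point. Use the invariance of $\PP$ and Lemma \ref{ldrift}. There is a sequence $\eps_n\to0$ such that, with probability tending to $1$, all $(R+1)^2$ lines satisfy
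\[
\big|\delta(f(\ell(r)))-\delta(f(\ell(0)))-rv\big|\leq\eps_nn\qquad(0\leq r\leq n).
\]

Given $f$, $x^0$ and $y^0$, each of the vertices $\ell^{0,m}(r)$ and $\ell^{l,0}(r)$ in (c) is uniform on a set of at least $2^{\eta n-1}$ vertices. By Lemma \ref{lcount}, each condition in (c) fails with probability at most $Ae^{Ac_0n}2^{1-\eta n}$. This tends to $0$ if $c_0$ is small.

Fix a realisation with all these properties, and multiply $f$ on the left so that $f(\ell^{0,0}(0))=1$. The line $\ell^{0,m}$ starts where $\ell^{0,0}$ starts, and $\ell^{l,m}$ ends where $\ell^{0,m}$ ends. This gives (b).
\end{proof}

\subsection{Frames}

From now on, all scalars and matrices are sequences indexed by $n$, with entries of size at most $e^{O(n)}$. Algebraic operations are taken termwise. Fix a non-principal ultrafilter $\omega$ and put
\[
\nu(c)=\lim_\omega\tfrac1n\log|c_n|\in[-\infty,\infty).
\]
Then $\nu(cc')=\nu(c)+\nu(c')$ and $\nu(c+c')\leq\max(\nu(c),\nu(c'))$. For a triangular matrix $q$ and $s\in[0,1]$, put
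\[
\nu_s(q)=\max_{i<j}\big(\nu(q_{ij})-sv_{ij}\big).
\]
Let $B_s$ be the set of unitriangular $q$ with $\nu_s(q)\leq0$, and let $B_*=\bigcap_{s\in[0,1]}B_s$. We will use three facts.
\begin{itemize}
\item The $v_{ij}$ add up along chains. So $B_s$ is a group, and it contains the factors of its elements, in either order.
\item For $u\in U^+$, the function $s\mapsto\nu_s(u)$ decreases at a rate between $\lambda$ and $\Lambda$, unless it is identically $-\infty$. For $w\in U^-$ it increases at such a rate, with the same exception. For $z\in U^0$ it is constant. In particular $B_*$ contains $U^+\cap B_0$, $U^-\cap B_1$ and each $U^0\cap B_s$.
\item If $\Delta$ is diagonal and $\nu(\Delta_{ii})=sv_i$ for all $i$, then $\nu_s(q)=\max_{i<j}\nu\big((\Delta^{-1}q\Delta)_{ij}\big)$.
\end{itemize}

Let $\ell$ be one of the lines of Lemma \ref{lgrid}, and write $f(\ell(r))=q(r)\Delta(r)$ with $q(r)\in N$ and $\Delta(r)\in D$. By (b), the matrix $\Delta(\lfloor sn\rfloor)$ is as in the third fact.

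\begin{defn}
A {\bf frame} of $\ell$ is a unitriangular matrix $\varphi$ such that $\varphi^{-1}q(\lfloor sn\rfloor)\in B_s$ for all $s\in[0,1]$.
\end{defn}

If $\varphi$ is a frame of $\ell$, then the frames of $\ell$ are exactly the elements of $\varphi B_*$.

\begin{lem}\label{lframe}
Each line $\ell^{l,m}$ has a frame in $N$.
\end{lem}
\begin{proof}
Say that the $(i,j)$ entry of a matrix depending on $r$ is \emph{tame} if it is at most $e^{rv_{ij}+o(n)}$, uniformly in $r$. The matrix $q(r-1)^{-1}q(r)$ is the conjugate by $\Delta(r-1)$ of a bounded unitriangular matrix, by (R1). By (b), all its entries are tame.

We construct $\varphi$ by induction, so that the entries of $\varphi^{-1}q(r)$ with $j-i<e$ are tame. For $e=1$ take $\varphi=1$. Assume this is done for $e$, let $j-i=e$, and let $c(r)$ be the $(i,j)$ entry of $\varphi^{-1}q(r)$. Then
\[
c(r)-c(r-1)=\sum_{i\leq k<j}\big(\varphi^{-1}q(r-1)\big)_{ik}\,\big(q(r-1)^{-1}q(r)\big)_{kj}
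\]
is tame. Multiply $\varphi^{-1}$ on the left by a unitriangular matrix supported on the diagonal and the $e$-th superdiagonal. This adds constants of our choice to the functions $c$, and does not change the entries nearer the diagonal. We arrange that $c(0)=0$ when $v_{ij}\geq0$, and that $c(n)=0$ when $v_{ij}<0$. In both cases $c(r)$ is a sum of at most $n$ increments, each at most $e^{rv_{ij}+o(n)}$. This completes the induction and gives a frame $\varphi$.

It remains to move $\varphi$ into $N$. Write $q(0)^{-1}\varphi=wzu\in B_0$. Since $zu\in B_*$, the matrix $q(0)w$ is a frame. Next write $(q(0)w)^{-1}q(n)=w'z'u'\in B_1$. Since $w'\in B_*$, the matrix $q(0)ww'$ is a frame. Now $ww'$ is a factor of $q(0)^{-1}q(n)\in N$, so it lies in $N$ by (T1).
\end{proof}

\begin{lem}\label{lquad}
There are $u_1,\dots,u_R\in N\cap U^+$ and $w_1,\dots,w_R\in N\cap U^-$ such that
\begin{equation}\label{esize}
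\nu_{\alpha_l}(u_l)\leq0<\nu_{\alpha_l-\eta}(u_l),\qquad \nu_{\beta_m}(w_m)\leq0<\nu_{\beta_m+\eta}(w_m),
\end{equation}
and such that, for all $l$ and $m$, the factors of $u_lw_m=\hat w\hat z\hat u$ satisfy
\begin{equation}\label{equad}
\hat w\in B_{\beta_m},\qquad \hat z\in B_*,\qquad \hat u\in B_{\alpha_l}.
\end{equation}
\end{lem}
\begin{proof}
Consider two of our lines, with frames $\psi,\psi'\in N$. Suppose they coincide up to time $\lfloor\beta n\rfloor$. Then $\psi^{-1}\psi'\in B_0\cap B_\beta$. Writing it as $wzu$, we have $zu\in B_*$. So the second line has a frame $\psi w$ with $w\in N\cap U^-\cap B_\beta$. Suppose instead that they coincide from time $\lfloor\alpha n\rfloor$ on. Then $\psi^{-1}\psi'\in B_\alpha\cap B_1$. The decomposition in the opposite order shows that the second line has a frame $\psi u$ with $u\in N\cap U^+\cap B_\alpha$.

Fix a frame $\varphi\in N$ of $\ell^{0,0}$. By (a), the line $\ell^{0,m}$ has a frame $\varphi w_m$ with $w_m\in N\cap U^-\cap B_{\beta_m}$. Likewise $\ell^{l,0}$ has a frame $\varphi u_l^{-1}$ with $u_l\in N\cap U^+\cap B_{\alpha_l}$.

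Let $s=\beta_m+\eta$ and $r=\lfloor sn\rfloor$, and suppose that $w_m\in B_s$. Then the unitriangular parts of $f(\ell^{0,0}(r))$ and $f(\ell^{0,m}(r))$ both lie in $\varphi B_s$. By the third fact, all entries of $f(\ell^{0,0}(r))^{-1}f(\ell^{0,m}(r))$ and of its inverse have $\nu\leq0$. This contradicts (c). In the same way $u_l\notin B_{\alpha_l-\eta}$. This proves \eqref{esize}.

Finally, compare $\ell^{l,m}$ with $\ell^{0,m}$ and with $\ell^{l,0}$. It has a frame $\varphi w_mu'$ with $u'\in U^+\cap B_{\alpha_l}$, and a frame $\varphi u_l^{-1}w'$ with $w'\in U^-\cap B_{\beta_m}$. Hence $w_mu'=u_l^{-1}w'b$ for some $b\in B_*$. If $w'',z,u''\in B_*$ are the factors of $b$, then
\[
u_lw_m=(w'w'')\,z\,(u''u'^{-1}),
\]
which gives \eqref{equad}.
\end{proof}

\subsection{A determinant which cannot vanish}

For $i<j$ and $1\leq l,m\leq R$, put
\[
E_{ij}(l,m)=\nu\big(\Phi_{ij}(u_l,w_m)\big)-
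\begin{cases}\beta_mv_{ij}&\text{if }v_{ij}<0,\\ \alpha_lv_{ij}&\text{if }v_{ij}\geq0.\end{cases}
\]

\begin{lem}\label{ltri}
\begin{enumerate}
\item[(1)] $E_{ij}(l,m)\leq0$ for all $i,j,l,m$.
\item[(2)] If $l<m$, then $E_{ij}(l,m)\leq-\lambda\tau$ for all $i,j$.
\item[(3)] For each $l$ there are $i<j$ with $E_{ij}(l,l)\geq-4\Lambda\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is immediate from \eqref{esize}, \eqref{equad} and the definition of $\Phi$.

(2) Here $\beta_m-\alpha_l\geq\tau$. At $s=\alpha_l$ we have $\nu_s(u_l)\leq0$ and $\nu_s(w_m)\leq-\lambda\tau$. At $s=\beta_m$ we have $\nu_s(u_l)\leq-\lambda\tau$ and $\nu_s(w_m)\leq0$. Each monomial of $\Phi_{ij}$ is a chain monomial containing entries of both matrices. So $\nu_s(\Phi(u_l,w_m))\leq-\lambda\tau$ for both values of $s$.

(3) Put $u=u_l$, $w=w_l$ and $s=\alpha_l+\eta/2$. By \eqref{esize}, both $\nu_s(u)$ and $\nu_s(w)$ lie in $[-3\Lambda\eta/2,\,-\lambda\eta/2]$. Conjugate $u$ and $w$ by the matrix $\Delta(\lfloor sn\rfloor)\in D$ of the line $\ell^{0,0}$. The conjugates lie in $N\cap U^+$ and $N\cap U^-$, and tend to $1$ along $\omega$. By (T2),
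\[
\nu_s(uw-wu)\geq\nu_s(u)+\nu_s(w)\geq-3\Lambda\eta .
\]
On the other hand,
\[
uw-wu=(\hat w-w)\hat z\hat u+w(\hat z-1)\hat u+w(\hat u-u),
\]
and $w,\hat z,\hat u\in B_s$ because $u,w\in B_s$. Therefore $\nu_s(\Phi(u,w))\geq-3\Lambda\eta$. Choose an entry realising this bound. Replacing $s$ by $\alpha_l$ or $\beta_l$ costs at most $\Lambda\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tobs}]
Since $R=d^2(\rho+1)$, there is a set $J$ of $\rho+1$ indices $l$ for which Lemma \ref{ltri}(3) holds with the same pair $(i,j)$. Consider the matrix
\[
\big(\Phi_{ij}(u_l,w_m)\big)_{l,m\in J}.
\]
Each monomial of $\Phi_{ij}$ is a function of $u$ times a function of $w$. So for every $n$ this matrix has rank at most $\rho$, and its determinant is $0$.

Expand the determinant. The term of a permutation $\pi$ of $J$ has $\nu$ equal to $C+\sum_{l\in J}E_{ij}(l,\pi(l))$. The constant $C$ does not depend on $\pi$, since the correction in the definition of $E_{ij}$ depends only on the row or only on the column. For the identity, the sum is at least $-4\Lambda\eta(\rho+1)$. Any other $\pi$ has some $l$ with $l<\pi(l)$, so its sum is at most $-\lambda\tau$. By \eqref{eparam}, the term of the identity has strictly larger $\nu$ than every other term. The terms therefore cannot add up to $0$, a contradiction.
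\end{proof}

%____________________
\section{Applications}\label{sapp}
%____________________

\subsection{Oscillator groups}\label{ssosc}

Let $\Osc(K)$ be the group of invertible triangular $3\times3$ matrices $g$ over $K$ with $g_{11}=g_{33}=1$. The split oscillator group of \cite{HMT} is the identity component of $\Osc(\R)$.

\begin{cor}\label{cosc}
For every local field $K$, there is no regular map from $L$ to $\Osc(K)$.
\end{cor}
\begin{proof}
Let $N$ be the full unitriangular group and $D=\diag(1,K^*,1)$. Then (T1) is automatic, and the vectors to consider are $v=(0,v_2,0)$. If $v_2=0$, the groups $U^\pm$ are trivial. Otherwise they are the elementary subgroups of the entries $(1,2)$ and $(2,3)$, in some order, and $\|uw-wu\|=\|u-1\|\,\|w-1\|$. So Theorem \ref{tobs} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The group $\Gamma_0$ is polycyclic. It maps onto $\Z^2\rtimes\Z$, where $\Z$ acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so it has exponential growth. The automorphism defining $\Gamma_0$ extends to the real Heisenberg group. Its differential has eigenvalues $\mu^{-1},\mu,1$, with $\mu=(3+\sqrt5)/2$, and an eigenbasis of the form $X,Y,[X,Y]$. In this basis the automorphism is conjugation by $\diag(1,\mu,1)$. So $\Gamma_0$ is a discrete subgroup of $\Osc(\R)$, and Corollary \ref{cosc} applies.
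\end{proof}

We will also need an example in positive characteristic. Let $p\mapsto\bar p$ be the involution of $\F_3[\theta^{\pm1}]$ exchanging $\theta$ and $\theta^{-1}$. For $p,z\in\F_3[\theta^{\pm1}]$ with $z+\bar z=p\bar p$, put
\[
h(p,z)=\begin{pmatrix}1&\bar p&z\\0&1&p\\0&0&1\end{pmatrix},\qquad\text{and let}\quad g=\diag(1,\theta,1).
\]
We have $h(p,z)h(p',z')=h(p+p',z+z'+\bar pp')$ and $gh(p,z)g^{-1}=h(\theta p,z)$. So the matrices $h(p,z)g^m$ form a group $\Gamma$. The subgroup $C=\{h(0,z):\bar z=-z\}$ is central, and $\Gamma/C=\Z_3\wr\Z$. As a vector space over $\F_3$, the group $C$ has the basis
\[
z_m=h(0,\theta^m-\theta^{-m}),\qquad m\geq1.
\]
If $b=h(1,-1)$, then $z_m$ is the commutator of $b$ and $g^mbg^{-m}$. Hence $b$ and $g$ generate $\Gamma$.

\begin{cor}\label{chall}
There is no regular map from $L$ to $\Gamma$.
\end{cor}
\begin{proof}
It is enough to see that $\Gamma$ is discrete in $\Osc(K)$ for $K=\F_3((\theta))$. Let $h(p,z)g^m$ range in a compact set. Then $m$ is bounded, and $p$, $\bar p$, $z$ and $\bar z=p\bar p-z$ are bounded in $K$. A Laurent polynomial which is bounded in $K$ together with its conjugate has bounded degrees in both directions. So there are finitely many possibilities.
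\end{proof}

\subsection{Lie groups and polycyclic groups}\label{sslie}

\begin{proof}[Proof of Theorem \ref{tB}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear.

\smallskip
(iv)$\Rightarrow$(iii). By \cite{HMT}, the graph $\mathrm{DL}(2,2)$ embeds quasi-isometrically in $\Sol_\gamma$. So it suffices to show that the homomorphism
\[
\Sol_\gamma\to G,\qquad (x,y,s)\mapsto k=\exp(xX+yY)\exp(sV),
\]
is a quasi-isometric embedding. The length of $(x,y,s)$ in $\Sol_\gamma$ is at most a constant times $1+|s|+\log(1+|x|+|y|)$. The length $|k|$ in $G$ bounds $\log\|k^{\pm1}\|$, up to constants. The matrices $X$ and $Y$ are strictly triangular, being commutators, and the diagonal of $V$ is non-zero. Looking at the diagonal of $k$ gives $|s|\preccurlyeq1+|k|$. Hence $\exp(xX+yY)$ has length $\preccurlyeq1+|k|$. The logarithm of a unitriangular matrix is polynomial in its entries, so $\log(1+|x|+|y|)\preccurlyeq1+|k|$.

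\smallskip
(i)$\Rightarrow$(iv). We use the standard structure of connected solvable algebraic groups (see Borel \cite[\S\S7, 10, 15]{Bor}). Let $\bar G$ be the group of real points of the Zariski closure of $G$, and $\bar\g$ its Lie algebra. After conjugating by a triangular matrix, we have $\bar G=N\rtimes D$, with $N=\exp\n$ unitriangular and $D$ diagonal. Moreover $[\bar\g,\bar\g]=[\g,\g]$, and the semisimple part of any element of $\bar\g$ is conjugate under $N$ to its diagonal part.

Since $G$ is connected, $\delta(G)$ is the vector space of diagonal parts of elements of $\g$. By Theorem \ref{tobs}, it contains a vector $v$ which is not twisting. View $v$ as a diagonal matrix in $\bar\g$, and split $\n=\n^-\oplus\n^0\oplus\n^+$ according to the sign of the eigenvalues of $\ad v$. Then
\[
N=\exp(\n^-)\exp(\n^0)\exp(\n^+).
\]
This follows by induction on the nilpotency class, because the last non-zero term of the lower central series of $\n$ is central and invariant under $\ad v$. The three groups on the right lie in $U^-$, $U^0$ and $U^+$. By the uniqueness in Lemma \ref{lgauss}, condition (T1) holds and $N\cap U^\pm=\exp\n^\pm$. So (T2) fails.

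For small $X\in\n^+$ and $Y\in\n^-$, we have
\[
e^Xe^Y-e^Ye^X=[X,Y]+O\big(\|X\|\,\|Y\|\,(\|X\|+\|Y\|)\big).
\]
If $[X,Y]$ were non-zero for all unit vectors $X\in\n^+$ and $Y\in\n^-$, compactness would give (T2). So there are non-zero commuting elements $X_0\in\n^+$ and $Y_0\in\n^-$.

Choose $V\in\g$ with diagonal part $v$. Its semisimple part is $\Ad(q)v$ for some $q\in N$. Then $X_1=\Ad(q)X_0$ and $Y_1=\Ad(q)Y_0$ commute. They lie in the sums of the generalised eigenspaces of $\ad V$ with positive, respectively negative, eigenvalues. All eigenvalues of $\ad V$ are real. So as $s\to+\infty$, the directions of $e^{s\ad V}X_1$ and $e^{s\ad V}Y_1$ converge to eigenvectors $X$ and $Y$ of $\ad V$, with a positive and a negative eigenvalue. These limits commute, and they lie in $[\bar\g,\bar\g]\subset\g$. Rescaling $V$ gives (iv).
\end{proof}

%____________________
\section{The lamplighter among solvable groups}\label{ssolv}
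%____________________

\subsection{Embeddings from abelian subgroups}

\begin{lem}\label{lab}
Let $H$ be finitely generated, and let $A$ be an abelian subgroup, written additively. Let $g\in H$ normalise $A$, and let $\theta$ be the automorphism of $A$ given by conjugation by $g$. If $L$ does not embed coarsely in $H$, then for each $b\in A$ there are $k,e\geq1$ with $(\theta^k-1)^eb=0$.
\end{lem}
\begin{proof}
Let $Q$ be the quotient of $\Z[\theta^{\pm1}]$ by the annihilator of $b$. Suppose there is a ring homomorphism $\psi$ from $Q$ to a field with an absolute value, such that $|\psi(\theta)|\neq1$. We construct a coarse embedding of $L$.

Fix $m$ large. Let $P$ be a Laurent polynomial with coefficients in $\{0,\pm1,\pm2\}$, at least one of them being $\pm1$. Then $P(\psi(\theta)^m)\neq0$, because the largest non-zero term dominates the sum of the others. Hence $P(\theta^m)b\neq0$. Viewing lamps as integers in $\{0,1\}$, define
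\[
f(\sigma,r)=\Big(\sum_j\sigma_j\theta^{mj}b\Big)\,g^{mr}.
\]
The generators $t$ and $a$ multiply $f$ on the right by $g^m$ and $b^{\pm1}$, so $f$ is Lipschitz. Moreover
\[
f(\sigma,r)^{-1}f(\sigma',r')=\Big(\sum_j(\sigma'_j-\sigma_j)\theta^{m(j-r)}b\Big)\,g^{m(r'-r)}.
\]
No non-zero power of $g$ lies in $A$, since $\psi(\theta)$ is not a root of unity. So this element determines $r'-r$. By the choice of $m$, it also determines the set $\{j-r:\sigma_j\neq\sigma'_j\}$. It therefore determines $(\sigma,r)^{-1}(\sigma',r')$, and $f$ is a coarse embedding.

Thus there is no such $\psi$. Let $\mathfrak p$ be a prime ideal of $Q$. The fraction field of $Q/\mathfrak p$ is generated by $\theta$, which has absolute value $1$ for every absolute value. So $\theta$ is not transcendental over the prime field, and it is a root of unity (by Kronecker's theorem in characteristic $0$). The Noetherian ring $Q$ has finitely many minimal primes. Hence some $\theta^k-1$ lies in all of them, and is nilpotent.
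\end{proof}

\begin{cor}\label{cmeta}
The group $L$ embeds coarsely in every finitely generated metabelian group of exponential growth.
\end{cor}
\begin{proof}
Let $H=\langle g_1,\dots,g_c\rangle$ be metabelian, with no coarse copy of $L$. The group $A=[H,H]$ is a finitely generated module over the commutative ring $\Z[H/A]$. Apply Lemma \ref{lab} to each $g_i$ and each generator of this module. We obtain $k$ and $e$ such that every $(\theta_i^k-1)^e$ kills $A$, where $\theta_i$ is conjugation by $g_i$. Then $A$ and the $g_i^k$ generate a nilpotent subgroup of finite index, so $H$ has polynomial growth.
\end{proof}

\subsection{Embeddings from maps in the opposite direction}

\begin{prop}\label{pmin}
Let $H$ be a finitely generated solvable group of exponential growth, and $F$ a finite group. If there is a regular map from $H$ to $F\wr\Z$, then $L$ embeds coarsely in $H$.
\end{prop}
\begin{proof}
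By Rosenblatt \cite{Ros}, $H$ contains a free subsemigroup on two generators $s_1,s_2$. We may assume that they generate $H$. Let $\Omega$, $\PP$ and $\chi$ be as in Lemma \ref{ldrift}, where $\delta\colon F\wr\Z\to\Z$ is the position. Let $\mu$ bound the size of the fibres of all $f\in\Omega$. Assume that $L$ does not embed coarsely in $H$.

\smallskip
\emph{Step 1: $\chi\neq0$.} Otherwise, by Lemma \ref{ldrift}, with probability tending to $1$ the positions of $f(X_0),\dots,f(X_n)$ are all $o(n)$. Each step only changes lamps near the current position, so $f(X_n)$ then lies in a fixed set of size $e^{o(n)}$. But $X_n$ is uniform on $2^n$ elements and is independent of $f$, which is at most $\mu$-to-one. This is a contradiction. We fix $g\in H$ with $\chi(g)>0$.

\smallskip
\emph{Step 2: infinitely many elements of $\ker\chi$ have a finite orbit under conjugation by $\langle g\rangle$.} Let $A$ be the last infinite term of the derived series of $H$. Since $H$ is not virtually abelian, $[H,H]$ is infinite, so $A\subset[H,H]\subset\ker\chi$. The group $A'=[A,A]$ is finite. So $H/A'$ is quasi-isometric to $H$, and Lemma \ref{lab} applies to its infinite abelian normal subgroup $A/A'$. It is enough to find infinitely many elements of $A/A'$ with a finite orbit.

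If $A/A'$ is a torsion group, the lemma shows that each element generates a finite $\Z[\theta^{\pm1}]$-module. Otherwise, take $b$ of infinite order, and let $b'$ be the last element of infinite order in the sequence $(\theta^k-1)^jb$, $j\geq0$. A non-zero multiple of $b'$ is fixed by $\theta^k$, and so are all its multiples.

\smallskip
\emph{Step 3: there are only finitely many such elements.} Let $\Omega^+$ be the set of $f\in\Omega$ for which $\delta(f(g^n))/n$ tends to a positive limit as $|n|\to\infty$. By Birkhoff's theorem, $\PP(\Omega^+)>0$. Let $\PP^+$ be $\PP$ conditioned on $\Omega^+$. Let $\kappa\geq1$ be an integer bounding the length of $f(g)$ for all $f\in\Omega$. Call $f$ \emph{good} if
\[
\delta(f(g^n))>\kappa\ \text{ for all }n\geq n_0,\qquad \delta(f(g^n))<-\kappa\ \text{ for all }n\leq-n_0 .
\]
We fix $n_0$ so that $f$ is good with $\PP^+$-probability at least $1/2$.

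Let $b_1,\dots,b_M$ be distinct elements as in Step 2. Since $g^{-n}b_lg^n$ takes finitely many values, the paths $n\mapsto f(b_lg^n)$ and $n\mapsto f(g^n)$ stay at bounded distance. This has two consequences. First, $\Omega^+$ and $\PP^+$ are invariant under $g$ and the $b_l$. Second, let $f\in\Omega^+$. The configuration of $f(b_lg^n)$ converges lamp by lamp to limits $\sigma^\pm$ as $n\to\pm\infty$, and these limits do not depend on $l$.

Let $T$ be a large integer. By invariance, there is $f\in\Omega^+$ such that $f\cdot(b_lg^n)$ is good for at least $MT/2$ pairs $(l,n)$ with $1\leq n\leq T$. The elements $b_lg^n$ are distinct, since $\chi(b_l)=0<\chi(g)$.

Take such a pair, and let $j$ be the position of $f(b_lg^n)$. Along the $l$-th path, the lamps to the left of $j$ do not change after time $n+n_0$. The lamps to the right of $j$ do not change before time $n-n_0$. So the configuration of $f(b_lg^n)$ agrees with $\sigma^+$ to the left of $j-\kappa n_0$, and with $\sigma^-$ to the right of $j+\kappa n_0$. For each $j$, this leaves at most $|F|^{2\kappa n_0+1}$ possibilities. Also $|j|\leq\kappa T+c$, where $c$ depends on the $b_l$ but not on $T$. Therefore
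\[
MT/2\leq\mu\,|F|^{2\kappa n_0+1}\,(2\kappa T+2c+1).
\]
Letting $T\to\infty$ gives $M\leq4\kappa\mu|F|^{2\kappa n_0+1}$. This contradicts Step 2.
\end{proof}

\subsection{There is no countable list of models}\label{ssbaire}

Let $\Gamma=\langle b,g\rangle$ be the group of \S\ref{ssosc}. For a set $I$ of positive integers, put
\[
\Gamma_I=\Gamma/\langle z_m:m\notin I\rangle .
\]
This is a central extension of $\Z_3\wr\Z$, so it is centre-by-metabelian and has exponential growth. If $I$ is finite, $\Gamma_I$ is quasi-isometric to $\Z_3\wr\Z$. If $I$ is cofinite, $\Gamma_I$ is quasi-isometric to $\Gamma$. We give the set of all $I$ the product topology, and $\Gamma_I$ the word metric of $\{b,g\}$.

\begin{proof}[Proof of Theorem \ref{tD}]
Fix a finitely generated solvable group $H$ of exponential growth, a word metric on $H$, and an integer $\kappa$. Let $\mathcal I(H,\kappa)$ be the set of $I$ for which there is a $\kappa$-Lipschitz, at most $\kappa$-to-one map $H\to\Gamma_I$.

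This set is closed. Indeed, a word in $b$ and $g$ is trivial in $\Gamma_I$ exactly when it represents a product of $z_m$'s with $m\notin I$. For a given word, this depends on finitely many coordinates of $I$. Now let $I_n\to I$, with maps $f_n\colon H\to\Gamma_{I_n}$ as above and $f_n(1)=1$. Represent each $f_n(h)$ by a word of length at most $\kappa|h|$. Along a diagonal subsequence, each of these words is eventually constant. The limit words define a $\kappa$-Lipschitz, at most $\kappa$-to-one map $H\to\Gamma_I$.

The set $\mathcal I(H,\kappa)$ also has empty interior. If $H$ has no regular map to $\Z_3\wr\Z$, then $\mathcal I(H,\kappa)$ contains no finite $I$. If it has one, then $L$ embeds coarsely in $H$ by Proposition \ref{pmin}. By Corollary \ref{chall}, $H$ then has no regular map to $\Gamma$, and $\mathcal I(H,\kappa)$ contains no cofinite $I$. The finite sets are dense, and so are the cofinite sets.

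By Baire's theorem, some $I$ lies in none of the countably many sets $\mathcal I(H_j,\kappa)$. The group $\Gamma_I$ has the required properties.
\end{proof}

%____________________
\section{Questions}\label{sques}
%____________________

The proof of Proposition \ref{pmin} uses solvability twice, to find a free subsemigroup and to find an abelian normal subgroup. A version for amenable groups would extend Theorem \ref{tD} to lists of amenable groups.

\begin{ques}
Let $H$ be a finitely generated amenable group of exponential growth which maps regularly to $F\wr\Z$, with $F$ finite. Does $L$ embed coarsely in $H$?
\end{ques}

If $I$ contains no multiple of some integer $m$, then $b$ and $g^m$ generate a metabelian subgroup of $\Gamma_I$ of exponential growth, and $L$ embeds coarsely in $\Gamma_I$. For a comeagre set of $I$, it does not.

\begin{ques}
For which sets $I$ is there a regular map from $L$ to $\Gamma_I$?
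\end{ques}

For oscillator groups we only used the absence of quadrilaterals in an affine plane. Larger configurations of points and lines remember the field.

\begin{ques}
If there is a regular map from $\Osc(K)$ to $\Osc(K')$, must the local fields $K$ and $K'$ have the same characteristic?
\end{ques}

\end{document}
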